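\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{as}[thm]{Assumption}
\newtheorem{cond}[thm]{Condition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Vh}{\mathrm V_h}
\newcommand{\sD}{\mathsf D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tchi}{\tilde\chi}
\newcommand{\eps}{\varepsilon}
\newcommand{\nr}[1]{\Vert #1\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{A scalable Optimized Schwarz Method with cross-points\\ for acoustic, electromagnetic and elastic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

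\begin{document}
\maketitle

\begin{abstract}
Optimized Schwarz Methods for time-harmonic waves are known to converge geometrically on partitions with cross-points, but their iteration count is observed to grow with the number $J$ of subdomains. We show that a global exchange operator does not cure this. In the method of Claeys and Parolin, Richardson's algorithm needs at least $cJ^{1/d}$ iterations for every choice of subdomain impedances.

We then construct a sweeping method, without coarse space or global solve, that visits each subdomain a bounded number of times. It applies to finite element discretizations of the Helmholtz, Maxwell and elastodynamic equations in anisotropic Lipschitz media surrounded by an absorbing layer, on arbitrary partitions. The bound never depends on the partition. It is also independent of the wave number when the discrete inf-sup constant has its non-trapping size and the mesh satisfies an explicit resolution condition. With obstacles, material interfaces and impedance boundaries, the total number of local solves grows by at most an arbitrarily small power of the wave number.
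\end{abstract}

\section*{Introduction}

Large time-harmonic wave problems are commonly solved by the Optimized Schwarz Methods (OSM) that originate in the thesis of Despr\'es \cite{Despres}. Collino, Ghanemi and Joly \cite{CGJ} proved geometric convergence for non-local impedances on partitions without cross-points. Claeys and Parolin \cite{CP} removed this restriction by means of a non-local exchange operator, and obtained a rate independent of the mesh width $h$. Their approach has since been carried over to Maxwell's equations \cite{CCP} and placed in a general framework \cite{Pechstein}.

This theory does not provide scalability. At wave number $\kappa$, its bound on the iteration count is of order $\kappa^2$ at best. In the experiments of \cite{CP} with $J$ subdomains of fixed size in dimension $d$, the count grows like $J^{1/d}$, which means $J^{1+1/d}$ local solves. The same growth is reported for overlapping methods with perfectly matched layers \cite{Xie}. Two-level methods can keep the count bounded, at the price of a global coarse problem whose size grows with $\kappa$, see e.g.\ \cite{GST,Fu}.

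Sweeping methods \cite{EY,Stolk13,TEY,Taus} aim at $O(J)$ local solves. They approximate a block Gaussian elimination, or equivalently the optimal transmission conditions of \cite{NRS}, see \cite{GZ}. They are often very efficient, but their analysis mostly concerns a constant wave speed and strips or checkerboards \cite{CX,LJ}. The closest result for variable media is due to Galkowski, Gong, Graham, Lafontaine and Spence \cite{GGGLS}. It treats overlapping methods for the scalar equation with smooth coefficients, before discretization, on a decomposition into boxes that is fixed as $\kappa\to\infty$. To our knowledge, no published analysis of a sweeping method in general variable media gives a count that is uniform in both $J$ and $\kappa$.

We first prove that the growth seen in \cite{CP} is intrinsic: the inf-sup constant of their skeleton equation is $O(J^{-1/d})$, whatever the subdomain impedances (Theorem \ref{thm:barrier}). Our main result, Theorem \ref{thm:main}, is a method that avoids it. In a Lipschitz medium surrounded by an absorbing layer, it reduces the residual by a factor $\mathrm{tol}$ in
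\[
 O\big(\Lambda^2\log\Lambda\,\log(2/\mathrm{tol})\big)\ \text{ sweeps},
 \qquad \Lambda=2+\frac{\kappa^{-1}+(\kappa h)^{p'}}{\alpha_h}.
\]
Here $\alpha_h$ is the discrete inf-sup constant, and $p'=p+1$ for Lagrange elements of degree $p$, while $p'=p$ for edge elements. Non-trapping corresponds to $\alpha_h\gtrsim1/\kappa$. A sweep consists of one local solve per subdomain, on a patch of radius $O(H+\kappa^{-1}\log^2\kappa)$, where $H$ bounds the diameters of the subdomains. Nothing is assumed on their shapes or on the cross-points. A single proof covers acoustics, electromagnetics and elastodynamics with arbitrary anisotropy. Theorem \ref{thm:rough} allows obstacles, discontinuous coefficients and the impedance boundary condition of \cite{CP}. For bounded $\Lambda$ it gives $O(\kappa^\beta J)$ local solves, for any $\beta>0$.

The main idea is to make the optimal transmission conditions local. We add to the equation a term that absorbs all waves except those whose wave vector is close to a given one. The Green's function then decays within a few wavelengths outside a forward cone, and it does so on \emph{every} union of mesh cells. The Schur complement of all upstream subdomains can therefore be computed from the neighbouring ones, and one sweep solves the modified problem. A fixed number of such problems is enough to precondition the original one. The proofs use energy estimates and no rays, so that crossings of wave speeds cause no difficulty.

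Several ingredients are borrowed. The splitting into directions goes back to the wave-ray multigrid method \cite{BL}, and damping of unwanted directions is used for one-way wave equations in \cite{Stolk04}. Exponential conjugation is the argument of Combes and Thomas \cite{CT}, and preconditioning by a weakly damped problem is analysed in \cite{GGS}. Lemma \ref{lem:mult} is a form of superapproximation \cite{NS}, and the electromagnetic part of Lemma \ref{lem:shell} adapts the usual proof of discrete compactness. Our result concerns the total work: a sweep still takes about $1/H$ successive parallel stages. We have not optimized the constants, and we report no computations.

Sections \ref{sec:pb} and \ref{sec:geo} describe the problem and the partition, and Section \ref{sec:barrier} proves the lower bound. Directional absorption is introduced in Sections \ref{sec:filters} and \ref{sec:oneway}. We analyse one sweep in Section \ref{sec:sweep} and recombine the directions in Section \ref{sec:cycle}. The two convergence theorems are proved in Sections \ref{sec:main} and \ref{sec:rough}.

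\section{Problem under study}\label{sec:pb}

Let $\Omega\subset\RR^d$, $d=2$ or $3$, be a bounded Lipschitz polyhedron. Let $D=\sum_iD_i\partial_i$ be the gradient (acoustics), the curl with $d=3$ (electromagnetics), or the symmetric gradient (elastodynamics). We set $D(\xi)=\sum_i\xi_iD_i$ and $\sD=\kappa^{-1}D$. Writing $(\cdot,\cdot)$ and $\nr\cdot_0$ for the scalar product and norm of $\mathrm L^2$, we consider
\begin{equation}\label{eq:form}
 a(u,v)=(\mu\sD u,\sD v)-(\rho u,v)-i\,b(u,v),\qquad
 b(u,v)=\kappa^{-1}\int_{\partial\Omega}\lambda u\cdot\overline v .
\end{equation}
In electromagnetics, $b$ acts on tangential traces.

\begin{as}
The matrix fields $\mu,\rho,\lambda$ are measurable and bounded, and $\rho=\rho'+i\rho''$. The matrices $\mu,\lambda,\rho',\rho''$ are Hermitian, with $\lambda,\rho''\ge0$ and $\mu,\rho'\ge c_0$ for some $c_0\in(0,1]$.
\end{as}

The energy norm $\nr\cdot$ is the one induced by $\langle u,v\rangle=(\mu\sD u,\sD v)+(u,v)+b(u,v)$. We take a shape regular simplicial mesh whose cells have diameters between $\kappa^{-m_0}$ and $h$, where $m_0$ is any fixed number. In electromagnetics, $\Vh$ is the N\'ed\'elec space of the first kind and order $p\ge1$, and $p'=p$. Otherwise $\Vh$ is the Lagrange space of degree $p\geq1$, and $p'=p+1$. Homogeneous essential conditions may be imposed on any set of boundary faces. We denote by $I_h$ the canonical interpolation operator, and by $\nr\cdot_*$ the dual norm on the discrete space under consideration. Given an antilinear form $f$, the problem is to
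\begin{equation}\label{eq:pb}
 \text{find }u_h\in\Vh\text{ such that }a(u_h,v)=f(v)\quad\forall v\in\Vh .
\end{equation}

\begin{as}
$\displaystyle\alpha_h:=\inf_{u\in\Vh\setminus\{0\}}\nr{a(u,\cdot)}_*/\nr u>0$.
\end{as}

Our estimates depend on $\alpha_h$ only through
\begin{equation}\label{eq:Lambda}
 \Lambda:=2+\big(\kappa^{-1}+(\kappa h)^{p'}\big)/\alpha_h .
\end{equation}

\begin{rmrk}\label{rem:Lambda}
The number $\Lambda$ is bounded if $\alpha_h\gtrsim1/\kappa$ and $\kappa(\kappa h)^{p'}\lesssim1$. The first inequality is the usual behaviour of non-trapping problems on fine enough meshes, see \cite{GS,CGS}. For $\mathbb P_1$ elements the second reads $\kappa^3h^2\lesssim1$, the scaling used in the experiments of \cite{CP}. For instance, both hold for acoustics with $\mu=\rho=\lambda=1$ in a convex polyhedron, with $\mathbb P_1$ elements on quasi-uniform meshes and $\kappa^3h^2$ small \cite{Wu}.
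\end{rmrk}

Throughout, $\kappa$ is large enough and $\kappa h$ is small enough. These two thresholds, the constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on the \emph{data}. By this we mean $\Omega,D,p,m_0$, the shape regularity, the bounds on the coefficients and the constants in the conditions stated below. They do not depend on $\kappa$, on $h$ or on the partition. We write $o(1)$ for a quantity that tends to $0$, with the same uniformity, as $\kappa\to\infty$ and $\kappa h\to0$.

\section{Geometric partitioning}\label{sec:geo}

We call \emph{region} any union of cells. The domain is split into non-overlapping regions $\Omega_1,\dots,\Omega_J$ of diameter at most $H$, so that $h\le H$. They need not be connected, and any output of a graph partitioner is allowed. We pick points $x^j\in\Omega_j$.

For a region $O$, let $\Vh(O)$ be the set of elements of $\Vh$ that vanish on all other cells. It is spanned by the standard shape functions $\varphi_n$ that it contains. We pick points $x_n\in\supp\varphi_n$. The lower bound on the cell diameters gives
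\begin{equation}\label{eq:poly}
 J+\dim\Vh+\nr{\varphi_n}\le\kappa^C,\qquad |u_n|\le\kappa^C\nr u_{0,K}
\end{equation}
for $u=\sum_nu_n\varphi_n$ and any cell $K\subset\supp\varphi_n$. Hence $\nr\cdot$ and $\nr\cdot_*$ are equivalent, up to factors $\kappa^C$, to the Euclidean norm $|\cdot|$ of coefficient vectors.

\section{Limits of non-local exchange}\label{sec:barrier}

In this section only, $D=\nabla$, $\mu=\rho=\lambda=1$, and $\Omega=(0,1)^d$ is split into $J=n^d$ equal cubes. We use $\mathbb P_1$ elements on a quasi-uniform mesh, without essential condition.

Let us recall the method of \cite{CP}. The form $a=\sum_ja_{\Omega_j}$ extends to the space $\mathbb V_h$ of finite element functions that may jump between subdomains. Such a function has a tuple of traces $u|_\Sigma=(u|_{\partial\Omega_j})_j$. A diagonal impedance is a scalar product $t_h=\sum_jt_h^j$ on these tuples, where $t_h^j$ acts on the $j$-th trace. Let $P$ be the $t_h$-orthogonal projector onto the traces of $\Vh$, and $\Pi=2P-\Id$. The scattering operator is $\mathrm S_h\mathfrak p=\mathfrak p+2iu|_\Sigma$, where $u\in\mathbb V_h$ solves
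\begin{equation}\label{eq:local}
 a(u,v)=t_h(\mathfrak q,v|_\Sigma)\quad\forall v\in\mathbb V_h,\qquad\mathfrak q:=\mathfrak p+iu|_\Sigma .
\end{equation}
It is shown in \cite{CP} that $\mathrm S_h$ is a well-defined contraction, and that the smallest singular value $\gamma_h$ of the skeleton operator $\Id+\Pi\mathrm S_h$ in the norm $\nr\cdot_{t_h}$ is positive.

\begin{thm}[\textbf{No impedance is scalable}]\label{thm:barrier}
Let $n\ge4$, $\kappa\ge2\pi n$, and let $\kappa^2h$ be small enough. For every diagonal impedance,
\[
 \gamma_h\le2^{d+5}d\,J^{-1/d}.
\]
For any relaxation parameter in $(0,1]$, there is an initial error that Richardson's algorithm cannot halve in fewer than $1/(2\gamma_h)$ iterations.
\end{thm}

\begin{proof}
Let $\xi$ be a unit vector and $g=i(1+\xi\cdot\boldsymbol n)e^{i\kappa\xi\cdot x}$ on $\partial\Omega$, so that $b(g,g)\le8d/\kappa$. Let $\phi\in\Vh$ solve $a(v,\phi)=b(v,g)$ for all $v\in\Vh$. This is the Galerkin approximation of $e^{i\kappa\xi\cdot x}$ for the adjoint problem, and $\nr{\phi-e^{i\kappa\xi\cdot x}}\lesssim\kappa h$ when $\kappa^2h$ is small \cite{Wu}. Define a tuple $\mathfrak q_\phi$ by
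\[
 t_h(v|_\Sigma,\mathfrak q_\phi)=a(v,\phi)-b(v,g)\quad\forall v\in\mathbb V_h .
\]
The right-hand side vanishes on $\Vh$, so $\mathfrak q_\phi$ is well defined and $P\mathfrak q_\phi=0$. Set $E_\phi=\nr{\phi|_\Sigma}_{t_h}^2+\nr{\mathfrak q_\phi}_{t_h}^2$.

Solve $(\Id+\Pi\mathrm S_h)\mathfrak p=\mathfrak f:=2\phi|_\Sigma+2i\mathfrak q_\phi$, and define $u,\mathfrak q$ by \eqref{eq:local}. The left-hand side equals $2P\mathfrak q-2i(\Id-P)u|_\Sigma$. Hence $P\mathfrak q=\phi|_\Sigma$ and $(\Id-P)u|_\Sigma=-\mathfrak q_\phi$, which gives
\[
 b(u,g)=t_h(\mathfrak q,\phi|_\Sigma)-t_h(u|_\Sigma,\mathfrak q_\phi)=E_\phi .
\]
Taking $v=u$ in \eqref{eq:local} yields
\[
 4b(u,u)=\nr{\mathfrak p}_{t_h}^2-\nr{\Pi\mathrm S_h\mathfrak p}_{t_h}^2
 \le2\nr{\mathfrak p}_{t_h}\nr{\mathfrak f}_{t_h}\le8E_\phi/\gamma_h .
\]
The Cauchy--Schwarz inequality for $b$ then shows that $E_\phi\le16d/(\kappa\gamma_h)$.

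Since $\kappa\geq2\pi n$, we can choose $\xi$ with first component $\xi_1\in[1/2,1]$ such that $|\sin(\kappa\xi_1/n)|=1$. Define $\psi$ like $\phi$, with the sign of $\xi_1$ reversed. For the two exact plane waves, $|a_{\Omega_j}|=2\xi_1n^{1-d}/\kappa$ on each cube that does not touch $\partial\Omega$, and there are at least $(n/2)^d$ such cubes. On these cubes $a_{\Omega_j}(\psi,\phi)=t_h^j(\psi|_\Sigma,\mathfrak q_\phi)$. Summing over them,
\[
 \frac{n}{2^d\kappa}-C\kappa h\le\sum_j|a_{\Omega_j}(\psi,\phi)|\le(E_\psi E_\phi)^{1/2}\le\frac{16d}{\kappa\gamma_h}.
\]
This is the first claim when $C\kappa^2h\le2^{-d-1}$. For the second, start from an error that realizes $\gamma_h$. Richardson's operator is a contraction that commutes with $\Id+\Pi\mathrm S_h$. So each iteration changes the error by at most $\gamma_h$ times its initial norm.
\end{proof}

\section{Filters and cut-off functions}\label{sec:filters}

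We come back to the general setting. Let $L=C_L\log\kappa$ with $C_L\ge1$, and let $\vartheta$ be a smooth radial function equal to $1$ for $|y|\le1/2$ and to $0$ for $|y|\ge1$. For a real $q\in\mathrm C_c^\infty(\RR^d)$, we denote by $F_q$ the componentwise convolution with $\kappa^dk_q(\kappa\,\cdot)$, where
\[
 k_q(y)=\vartheta(y/L)\,e^{-|y|^2/(2L)}\,(2\pi)^{-d}\int q(\xi)e^{iy\cdot\xi}\,\mathrm d\xi .
\]
This operator is self-adjoint, and its kernel is supported in a ball of radius $L/\kappa$. It multiplies $e^{i\kappa\xi\cdot x}$ by
\begin{equation}\label{eq:symbol}
 (q*G_L)(\xi)+O\big(e^{-L/8}(1+|\xi|)^{-1}\big),
\end{equation}
where $G_L$ is the centred Gaussian probability density of covariance $\Id/L$. The functions $k_q$ are bounded in the Schwartz class uniformly in $L$. Young's inequality thus gives
\begin{equation}\label{eq:filter}
 \nr{\partial^\gamma F_qu}_0\le C_\gamma\kappa^{|\gamma|}\nr u_0,\qquad
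 \nr{F_q(gu)-gF_qu}_0\lesssim\kappa^{-1}\mathrm{Lip}(g)\nr u_0 .
\end{equation}
Here $g$ only needs to be Lipschitz on the balls of radius $L/\kappa$ centred in $\supp u$.

A small $\delta>0$ and a large $R$, both depending only on the data, will be chosen in Lemmas \ref{lem:oneway} and \ref{lem:shell}. We fix points $\xi^1,\dots,\xi^N$ and smooth functions $q_\nu\ge0$ supported in $B(\xi^\nu,\delta)$, whose sum is at most $1$ and equals $1$ on $B(0,2R)$. Let $0\le\tilde q_\nu\le1$ be smooth, equal to $1$ on $B(\xi^\nu,2\delta)$ and supported in $B(\xi^\nu,3\delta)$. By \eqref{eq:symbol}, we can choose $C_L$ so that
\begin{equation}\label{eq:sep}
 \nr{(\Id-F_{\tilde q_\nu})F_{q_\nu}u}_0\lesssim\kappa^{-1}\nr u_0 .
\end{equation}

We also need to multiply discrete functions by smooth ones. Below, $\nr\cdot_K$ is the part of the energy norm carried by a cell $K$, and $\osc_Ku$ is the $\mathrm L^2(K)$ distance from $u$ to the constants.

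\begin{lem}\label{lem:mult}
Let $u\in\Vh(O)$ and let $\chi$ be smooth. Then $I_h(\chi u)\in\Vh(O)$. If $|\nabla\chi|\le\kappa t$ and $|\nabla^2\chi|\le\kappa^2t$ on $K$, then
\[
 \nr{\chi u-I_h(\chi u)}_K\lesssim t\,\big(\osc_Ku+(\kappa h)^{1/2}\nr u_{0,K}\big).
\]
\end{lem}

\begin{proof}
The first claim holds because $I_h$ acts cell by cell and preserves conformity. For the second, we may subtract a constant from $\chi$ so that $|\chi|\le\kappa th_K$ on $K$, where $h_K$ is the diameter of $K$. Since $I_h$ is bounded in the maximum norm, the $\mathrm L^2$ and boundary parts of the error are $O(t(\kappa h)^{1/2}\nr u_{0,K})$.

For the part involving $\sD$, let $\bar u$ be the mean of $u$ on $K$. By inverse inequalities, $\chi(u-\bar u)$ contributes $O(t\osc_Ku)$. If $\chi$ is affine then $D(\Id-I_h)(\chi\bar u)=0$. This is clear for Lagrange elements. For N\'ed\'elec elements it follows from the commuting diagram, since $\mathrm{curl}(\chi\bar u)$ is constant. The Taylor remainder of $\chi$ contributes $O(t\kappa h\nr u_{0,K})$.
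\end{proof}

Most of our work concerns damped forms $a_\sigma(u,v)=a(u,v)-i(\sigma u,v)$. If $\eps\le\sigma\le3$ with $0<\eps\le1$, combining real and imaginary parts gives
\begin{equation}\label{eq:coer}
 |a_\sigma(u,u)|\gtrsim\eps\nr u^2 .
\end{equation}
The following setting serves for both convergence theorems and is in force until the end of Section \ref{sec:cycle}. For the first theorem one may think of $U=\Omega$, $\ell\simeq1$, $\sigma=\eps$ and $\theta=0$. The constant $C_\eps\geq1$ is chosen in Proposition \ref{prop:cycle}, and no constant before that depends on it.

\begin{cond}[\textbf{Damped problem}]\label{cond:loc}
We are given a region $U$ and a length $\ell\in[2L/\kappa,1]$. With
\[
 t=1/(\kappa\ell),\qquad\tau=t+(\kappa h)^{p'},\qquad\eps=C_\eps\tau\le1,
\]
the damping satisfies $\eps\le\sigma\le2$. The smooth functions $\chi,\tchi,\theta:\RR^d\to[0,1]$ have $k$-th derivatives of size $O(\ell^{-k})$, and $\tchi\chi=\chi$. Moreover:
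\begin{itemize}
\item[(i)] for $x\in\supp\tchi$, the ball $B(x,\ell)$ lies in $U$, and $\mu,\rho,\sigma$ are Lipschitz on it with constant $O(1/\ell)$;
\item[(ii)] almost everywhere in $U$, we have $\chi=1$, or $\theta=1$, or $\rho''+\sigma\ge c_0$.
\end{itemize}
\end{cond}

Note that $t=o(1)$ and $\eps\ge1/\kappa$. Leibniz' rule and Lemma \ref{lem:mult} give
\begin{equation}\label{eq:cut}
 |a_\sigma(\chi u,v)-a_\sigma(u,\chi v)|\lesssim t\nr u\nr v,\qquad
 \nr{\chi w-I_h(\chi w)}\lesssim t\nr w_0
\end{equation}
for $u,v$ of finite energy and discrete $w$. The same holds for $\tchi$ and $\theta$.

\section{Directional absorption}\label{sec:oneway}

For $\nu=1,\dots,N$ we set
\[
 \Phi_\nu=\chi F_{q_\nu}\chi,\qquad Q_\nu=\Id-\tchi F_{\tilde q_\nu}\tchi,\qquad
 a^\nu(u,v)=a_\sigma(u,v)-i\langle Q_\nu u,Q_\nu v\rangle .
\]
The last term absorbs all wave vectors except those close to $\kappa\xi^\nu$. It has the sign of a damping, so $a^\nu$ satisfies \eqref{eq:coer}. We also set $a^0=a_{\sigma+1}$, which satisfies \eqref{eq:coer} with $1$ in place of $\eps$.

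\begin{defn}[\textbf{One-way forms}]\label{def:oneway}
A one-way form $m$ with direction $\xi$ and rate $s$ is one of the following:
\begin{itemize}
\item[(a)] $m=a^\nu$ with $\nu\ge1$, $\xi=\xi^\nu$ and $s=1/L$;
\item[(b)] $m=a_{\sigma'}$ with $\eps'\le\sigma'\le3$ for some $\eps'\in[1/\kappa,1]$, $\xi=0$ and $s=c_1\eps'$.
\end{itemize}
\end{defn}

Case (b) includes $a^0$ and does not use Condition \ref{cond:loc}. The next lemma is the key estimate. It holds on any region, however irregular, which is why cross-points need no separate treatment.

\begin{lem}[\textbf{Weighted coercivity}]\label{lem:oneway}
Let $\delta$ and $c_1$ be small enough. Let $m$ be a one-way form, $|\zeta-\xi|\le\delta$ and $W(x)=\exp(-\kappa s\,\zeta\cdot x)$. For any region $O\subset U$ and any $u\in\Vh(O)$, the function $v=I_h(W^2u)\in\Vh(O)$ satisfies
\[
 \nr{W^{-1}v}\lesssim\nr{Wu},\qquad|m(u,v)|\gtrsim s\nr{Wu}^2 .
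\]
\end{lem}

\begin{proof}
Write $w=Wu$ and $W^{-1}v=w+e$. On each cell, $W$ is constant up to a factor $1+O(s\kappa h)$. Lemma \ref{lem:mult} applied to $W^2$ therefore gives
\begin{equation}\label{eq:e}
 \nr e_K\lesssim s\big(\osc_Kw+(\kappa h)^{1/2}\nr w_{0,K}\big).
\end{equation}
In particular $\nr e\lesssim s\nr w$, which proves the first claim. With $m^W(w,w'):=m(W^{-1}w,Ww')$ we have $m(u,v)=m^W(w,w+e)$. Moreover
\begin{equation}\label{eq:conj}
 W^{\pm1}\sD(W^{\mp1}w)=\sD w\pm sD(\zeta)w .
\end{equation}
In case (b), it follows that $m(u,v)=m(w,w)+O(s\nr w^2)$, and we conclude by \eqref{eq:coer}.

In case (a), write $Q=Q_\nu$ and $S=\Id-Q$. We denote by $C'$ constants that depend neither on $\delta$ nor on $R$. By \eqref{eq:symbol}, $\nr{(\kappa^{-1}\nabla-i\zeta)Sw}_0\le(4\delta+o(1))\nr w_0$. Since $w=Sw+Qw$,
\begin{equation}\label{eq:euler}
 \nr{D(\zeta)w+i\sD w}_0\le(C'\delta+o(1))\nr w+C\nr{Qw}.
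\end{equation}
Up to $s$ times this error, the right-hand side of \eqref{eq:conj} is $(1\mp is)\sD w$. The weight thus multiplies the stiffness term by $(1-is)^2$.

Conjugating $S$ by $W^{\pm1}$ multiplies $k_{\tilde q_\nu}(y)$ by $e^{\mp s\zeta\cdot y}$, and $s|y|\le1$ on its support. So $W^{\pm1}QW^{\mp1}=Q+O(s)$ in the energy norm. It follows that $m^W$ is uniformly bounded and that
\[
 \langle QW^{-1}w,QWw\rangle=\nr{Qw}^2+O\big(s\nr{Qw}\nr w+s^2\nr w^2\big).
\]
Next, the splitting $w=Sw+Qw$ and Poincar\'e's inequality give $\sum_K(\osc_Kw)^2\lesssim\nr{Qw}^2+(\kappa h)^2\nr w^2$. Hence \eqref{eq:e} yields $\nr e\le Cs\nr{Qw}+o(1)s\nr w$. Gathering these estimates, $m(u,v)=Z+\eta$ with
\begin{align*}
 Z&=(1-2is)(\mu\sD w,\sD w)-((\rho+i\sigma)w,w)-i\,b(w,w)-i\nr{Qw}^2,\\
 |\eta|&\le s(C'\delta+o(1))\nr w^2+Cs\nr{Qw}\nr w .
\end{align*}
Finally,
\begin{align*}
 -\im\{(1+is)Z\}&=s(\mu\sD w,\sD w)+((s\rho'+\rho''+\sigma)w,w)+b(w,w)+\nr{Qw}^2\\
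 &\ge c_0s\nr w^2+\nr{Qw}^2 .
\end{align*}
We fix $\delta$ so that $C'\delta\le c_0/4$. Since $s=o(1)$, Young's inequality absorbs $\eta$.
\end{proof}

\begin{cor}[\textbf{Decay outside a cone}]\label{cor:green}
For any region $O\subset U$, the inverse $\mathbf G$ of the Galerkin matrix of a one-way form on $\Vh(O)$ satisfies
\[
 |\mathbf G_{kn}|\le\kappa^C\exp\big(\kappa s\,(\xi\cdot(x_k-x_n)-\delta|x_k-x_n|)\big).
\]
\end{cor}

\begin{proof}
The function $u=\sum_k\mathbf G_{kn}\varphi_k$ satisfies $m(u,v)=\overline{v_n}$ for all $v\in\Vh(O)$. With $v$ as in Lemma \ref{lem:oneway}, \eqref{eq:poly} gives $s\nr{Wu}^2\le\kappa^CW(x_n)\nr{Wu}$ and $W(x_k)|\mathbf G_{kn}|\le\kappa^C\nr{Wu}$. Hence $|\mathbf G_{kn}|\le\kappa^CW(x_n)/W(x_k)$. It remains to minimize over $\zeta$.
\end{proof}

\section{Local transmission conditions}\label{sec:sweep}

Let $m$ be a one-way form. We wish to solve $m(u,\cdot)=f$ on $\Vh(U)$. Discard the subdomains that have no cell in $U$, and number the others so that
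\begin{equation}\label{eq:order}
 \xi\cdot x^i\le\xi\cdot x^j+|\xi|H\qquad\text{for }i\le j .
\end{equation}
Let $O_j$ consist of the cells of $U$ that lie in $\Omega_1\cup\dots\cup\Omega_j$. A shape function of $\Vh(O_j)$ is \emph{old} at step $j$ if it lies in $\Vh(O_{j-1})$, and \emph{new} otherwise. An unknown located at a cross-point is thus assigned to the last subdomain that contains it. Given a radius $r$, the patch $P_j$ consists of the cells of $O_j$ that meet $B(x^j,r)$.

\begin{defn}[\textbf{Sweep}]
Start from $u^0=0$. For $j=1,2,\dots$ set $u^j=u^{j-1}+z_j$, where $z_j\in\Vh(P_j)$ satisfies, for each shape function $\varphi\in\Vh(P_j)$,
\begin{equation}\label{eq:sweep}
 m(z_j,\varphi)=\begin{cases}f(\varphi)-m(u^{j-1},\varphi)&\text{if $\varphi$ is new},\\0&\text{if $\varphi$ is old}.\end{cases}
\end{equation}
We call \eqref{eq:sweep} a local solve. The output of the sweep is the last $u^j$.
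\end{defn}

The local problems are well posed by \eqref{eq:coer}. Eliminating the old unknowns turns \eqref{eq:sweep} into a problem on $\Omega_j$, whose transmission operator is the Schur complement of the neighbouring upstream cells. If we had $P_j=O_j$, this would be the optimal transmission operator, and the sweep would be a block Gaussian elimination.

\begin{prop}[\textbf{Convergence in one sweep}]\label{prop:sweep}
There is a constant $C_1$ with the following property. If $r\ge C_1(H+L/\kappa)$ and $\kappa sr\ge C_1\log\kappa$, the output of the sweep differs from the exact solution by at most $\kappa^{-3}\nr f_*$ in the energy norm.
\end{prop}

\begin{proof}
For $C_1$ large, all new shape functions belong to $\Vh(P_j)$. Let $\mathbf r_j$ be the right-hand side of \eqref{eq:sweep}. Define a vector $\mathbf d_j$ by $\mathbf d_j(\varphi)=m(z_j,\varphi)$ if $\varphi$ is old at step $j$, and by $\mathbf d_j(\varphi)=0$ for all other shape functions.

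If $\varphi_n$ is new and $\varphi_k\in\Vh(P_j)$, then $|x_n-x^j|\le3H$, and \eqref{eq:order} gives $\xi\cdot(x_k-x_n)\le CH$. Corollary \ref{cor:green} on $P_j$ therefore shows, for $C_1$ large, that
\[
 |(z_j)_k|\le\kappa^Ce^{-\delta\kappa sr/4}|\mathbf r_j|\qquad\text{if }|x_k-x^j|\ge r/2 .
\]
If $\mathbf d_j(\varphi)\ne0$, then $\varphi\in\Vh(O_j)\setminus\Vh(P_j)$, so $\varphi$ vanishes in $B(x^j,r-2h)$. The form $m$ does not couple functions whose supports are more than $2L/\kappa$ apart. Hence only the above coefficients contribute to $\mathbf d_j$, and
\[
 |\mathbf d_j|\le\eta|\mathbf r_j|,\qquad\eta:=\kappa^Ce^{-\delta\kappa sr/4}.
\]
By induction on $j$,
\[
 m(u^j,\varphi)=f(\varphi)+\sum_{i\le j}\mathbf d_i(\varphi)\qquad\text{for all shape functions }\varphi\in\Vh(O_j).
\]
So $u^j$ is the exact Galerkin solution on $O_j$ for a perturbed right-hand side. Set $X_j=|f|+\sum_{i\le j}|\mathbf d_i|$. By \eqref{eq:coer} and \eqref{eq:poly}, $|u^j|+|\mathbf r_{j+1}|\le\kappa^CX_j$. Thus $X_{j+1}\le(1+\kappa^C\eta)X_j$. Since $J\le\kappa^C$, the total perturbation $\sum_i|\mathbf d_i|$ is smaller than any prescribed negative power of $\kappa$ times $|f|$, once $C_1$ is large. We conclude by \eqref{eq:coer} on $U$.
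\end{proof}

From now on we take
\begin{equation}\label{eq:r}
 r=C_1(H+L^2/\kappa),
\end{equation}
so that Proposition \ref{prop:sweep} applies to $a^0,\dots,a^N$.

\section{Recombination of the directions}\label{sec:cycle}

We now solve the damped problem on $\Vh(U)$. Consider the self-adjoint operator on $\mathrm L^2$ given by
\[
 \Theta=\tfrac12\Big(\theta^2+\sum_{\nu=1}^N\Phi_\nu^2\Big).
\]
By \eqref{eq:symbol}, $0\le\Theta\le3/2$. Our first lemma shows that every discrete wave is seen by $\Theta$.

\begin{lem}\label{lem:shell}
For $R$ large enough, all $z\in\Vh(U)$ satisfy $\nr z^2\lesssim\nr{a_\sigma(z,\cdot)}_*^2+(\Theta z,z)$.
\end{lem}

\begin{proof}
Let $\nr z=1$ and $X=\nr{a_\sigma(z,\cdot)}_*$. Again, $C'$ is independent of $\delta$ and $R$. The real and imaginary parts of $a_\sigma(z,z)$, together with Condition \ref{cond:loc}(ii), give
\[
 1\le C'\big(X+\nr{\theta z}_0^2+\nr{\chi^2z}_0^2\big).
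\]
With $\Psi=\Id-\sum_\nu F_{q_\nu}$, we have $\chi^2z=\sum_\nu\Phi_\nu z+\chi\Psi(\chi z)$. It is thus enough to prove that
\begin{equation}\label{eq:high}
 \nr{\Psi(\chi z)}_0^2\le CX+C'/R+o(1).
\end{equation}
Indeed, for $R$ large this gives $1\lesssim X+(\Theta z,z)$, hence the result. By \eqref{eq:symbol}, any $y\in\mathrm H^1(\RR^d)$ satisfies
\begin{equation}\label{eq:Psi}
 \nr{\Psi y}_0\le2(\kappa R)^{-1}\nr{\nabla y}_0+o(1)\nr y_0 .
\end{equation}
This proves \eqref{eq:high} in acoustics, and also in elastodynamics by Korn's inequality on $\RR^d$.

In electromagnetics, let $z'=I_h(\chi z)$, extended by zero. By \eqref{eq:cut} it suffices to estimate $\Psi z'$. Let $G$ be the orthogonal projector of $\mathrm L^2(\RR^3)$ onto curl-free fields. Then $\nr{\nabla(z'-Gz')}_0=\nr{\mathrm{curl}\,z'}_0\le C'\kappa$. The field $v=\Psi^2Gz'$ is curl-free, and
\[
 z'-v=(z'-Gz')+(\Id-\Psi^2)Gz'
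\]
has a gradient of norm $O(\kappa)$, by \eqref{eq:filter}.

There is a projector $\pi_h$ onto the N\'ed\'elec space without boundary condition that is uniformly bounded in $\mathrm L^2(\Omega)$ and maps curl-free fields to curl-free fields \cite{EG}. Such a projector is quasi-optimal in $\mathrm L^2$. So $\pi_hv-v=(\Id-\pi_h)(z'-v)$ has norm $O(\kappa h)$ in $\mathrm L^2(\Omega)$. The function $\chi$ vanishes on the cells that touch $\partial\Omega$, and $I_h(\chi\pi_hv)\in\Vh(U)$. Thus \eqref{eq:cut} applies without boundary terms and gives
\[
 |((\rho+i\sigma)z',\pi_hv)|=|a_\sigma(z',\pi_hv)|\le|a_\sigma(z,I_h(\chi\pi_hv))|+Ct\le CX+o(1).
\]
On the other hand, by \eqref{eq:filter},
\[
 ((\rho+i\sigma)z',v)=((\rho+i\sigma)\Psi z',\Psi Gz')+O(t),
\]
and $\nr{\Psi Gz'-\Psi z'}_0\le C'/R+o(1)$ by \eqref{eq:Psi}. Taking real parts and using $\rho'\ge c_0$, we obtain \eqref{eq:high}.
\end{proof}

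Filtered functions have to be brought back to the discrete space. For a smooth $z$ with $\tchi z=z$, we set $E_hz=I_h(\tchi y)$, where $y\in\Vh(U)$ solves $a^0(y,\cdot)=a^0(z,\cdot)$ on $\Vh(U)$. The second lemma shows that the directional absorption does not affect the filtered solution.

\begin{lem}\label{lem:comm}
For $u,v\in\Vh(U)$ and $\nu\ge1$,
\[
 |a_\sigma(E_h\Phi_\nu u,v)-a^\nu(u,E_h\Phi_\nu v)|\lesssim\tau\nr u\nr v,\qquad
 \nr{E_h\Phi_\nu v-\Phi_\nu v}_0\lesssim\tau\nr v .
\]
\end{lem}

\begin{proof}
We take $\nr u=\nr v=1$ and drop the index $\nu$ from $\Phi,Q,q,\tilde q$. By \eqref{eq:filter}, the commutators of $\Phi$ with $\sD,\mu,\rho,\sigma$ are $O(t)$ in $\mathrm L^2$. Since $\Phi$ is self-adjoint,
\[
 a_\sigma(\Phi u,v)=a_\sigma(u,\Phi v)+O(t).
\]
Moreover $Q\Phi=\tchi\big(\chi(\Id-F_{\tilde q})+[\chi,F_{\tilde q}]\big)F_q\chi$, so $\nr{Q\Phi v}\lesssim t$ by \eqref{eq:filter} and \eqref{eq:sep}. The first estimate thus holds when $E_h$ is omitted.

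Let $z=\Phi v$ and $e=E_hz-z$. We claim that
\begin{equation}\label{eq:claim}
 \nr e_0+|\langle e,u\rangle|\lesssim\tau .
\end{equation}
Let $e_0=y-z$, with $y$ as in the definition of $E_h$. C\'ea's lemma and \eqref{eq:filter} give $\nr{e_0}\lesssim(\kappa h)^p$, and \eqref{eq:cut} gives $\nr{e-\tchi e_0}\lesssim t$. For N\'ed\'elec elements this proves \eqref{eq:claim}.

For Lagrange elements, let $\phi\in\mathrm H_0^1(\Omega)$ solve $a^0(\cdot,\phi)=(\cdot,\tchi e_0)$. Interior elliptic regularity on balls of radius $1/\kappa$ gives $\nr\phi+\kappa^{-2}\nr{\nabla^2(\tchi\phi)}_0\lesssim\nr{\tchi e_0}_0$. By \eqref{eq:cut} and Galerkin orthogonality,
\[
 \nr{\tchi e_0}_0^2=a^0\big(e_0,(\Id-I_h)(\tchi\phi)\big)+O(t\nr{e_0}\nr\phi)\lesssim(\kappa h+t)\nr{e_0}\nr{\tchi e_0}_0 .
\]
So $\nr e_0\lesssim\tau$. In the same way, $a^0(e,u)=a^0(e_0,(\Id-I_h)(\tchi u))+O(t)=O(t)$. As $e$ vanishes near $\partial\Omega$, we have $\langle e,u\rangle=a^0(e,u)+O(\nr e_0)$. This proves \eqref{eq:claim}.

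By \eqref{eq:claim}, $a_\sigma(e,u)$ and $a_\sigma(u,e)$ are $O(\tau)$. With $S=\Id-Q$ we also have
\[
 \langle Qu,Qe\rangle=\langle u,e\rangle-\langle Su,e\rangle-\langle Qu,Se\rangle=O(\tau).
\]
Indeed $\nr{Se}\lesssim\nr e_0$, and $|\langle Su,e\rangle|\lesssim\nr e_0$ after an integration by parts, since $\mu$ is Lipschitz on the support of $Su$. Exchanging the roles of $u$ and $v$ where needed, we see that inserting $E_h$ changes each term of the first estimate by $O(\tau)$.
\end{proof}

If $\theta\ne0$, the algorithm also calls a \emph{layer problem}. This is a form $a_{\sigma'}$, with $\eps\le\sigma'\le2$, on a region $U'\subset U$. We require that $U'$ contain all cells of $U$ that meet $\supp\theta$, and that $\sigma'=\sigma$ on these cells.

\begin{defn}[\textbf{Cycle}]\label{def:cycle}
Let $f$ be the current residual of a problem for $a_\sigma$ on $\Vh(U)$.
\begin{enumerate}
\item Solve $a^0(w,\cdot)=f$ on $\Vh(U)$ by one sweep, and set $g=-iw$.
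\item For $\nu=1,\dots,N$, solve $a^\nu(y_\nu,\cdot)=(\Phi_\nu g,\cdot)$ on $\Vh(U)$ by one sweep.
\item Solve $a^0(y_0,\cdot)=a^0(\sum_\nu\Phi_\nu y_\nu,\cdot)$ on $\Vh(U)$ by one sweep.
\item If $\theta\ne0$, solve $a_{\sigma'}(y_\theta,\cdot)=(\theta g,\cdot)$ on $\Vh(U')$ by a linear solver that is within $\kappa^{-3}$ of the exact inverse, in operator norm.
\item Add $w+\frac12I_h(\tchi y_0+\theta y_\theta)$ to the current iterate.
\end{enumerate}
\end{defn}

We shall use the following fact on linear operators, which one checks with the norm $\sup_n\varrho^{-n}\nr{\mathcal K^n\cdot}$:
\begin{equation}\label{eq:pert}
 \nr{\mathcal K^n}\le C\varrho^n\ \ \forall n\ge0
 \quad\Longrightarrow\quad
 \nr{(\mathcal K+\mathcal E)^n}\le C(\varrho+C\nr{\mathcal E})^n\ \ \forall n\ge0 .
\end{equation}

\begin{prop}[\textbf{Convergence for the damped problem}]\label{prop:cycle}
If $C_\eps$ is large enough, $n$ cycles multiply the dual norm of the residual by at most $C(1-c)^n$.
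\end{prop}

\begin{proof}
Assume first that all solves are exact. Step 1 leaves the residual $f-a_\sigma(w,\cdot)=(g,\cdot)$, with $\nr g_0\lesssim\nr f_*$. By \eqref{eq:coer}, $y_\nu$ and $y_\theta$ have norms $O(\nr g_0/\eps)$. Lemma \ref{lem:comm} and \eqref{eq:cut} then give, in the dual norm,
\begin{align*}
 a_\sigma(E_h\Phi_\nu y_\nu,\cdot)&=(\Phi_\nu^2g,\cdot)+O(\tau\nr g_0/\eps),\\
 a_\sigma(I_h(\theta y_\theta),\cdot)&=(\theta^2g,\cdot)+O(\tau\nr g_0/\eps).
\end{align*}
So the residual after the cycle is $(g_1,\cdot)+O(\nr g_0/C_\eps)$, where $g_1=g-\Theta g$. The function $g$ of the next cycle is therefore $z+O(\nr g_0/C_\eps)$, where $z\in\Vh(U)$ solves $a^0(z,\cdot)=-i(g_1,\cdot)$. Equivalently,
\begin{equation}\label{eq:z}
 a_\sigma(z,\cdot)=i(z-g_1,\cdot)\quad\text{on }\Vh(U).
\end{equation}
Since $\im a_\sigma(z,z)\le0$, we have $\nr z_0^2+\nr{g_1-z}_0^2\le\nr{g_1}_0^2$. Since $0\le\Theta\le3/2$, we have $\nr{g_1}_0^2\le\nr g_0^2-\frac12(\Theta g,g)$. Hence
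\[
 \nr g_0^2-\nr z_0^2\ge Y^2:=\tfrac12(\Theta g,g)+\nr{g_1-z}_0^2 .
\]
Now $\nr{g-z}_0\lesssim Y$, so $(\Theta z,z)\lesssim Y^2$. By \eqref{eq:z} and Lemma \ref{lem:shell}, $\nr z_0\lesssim Y$, and thus $\nr g_0\lesssim Y$. This shows that $\nr z_0\le(1-2c)\nr g_0$, with $c>0$ independent of $C_\eps$. For $C_\eps$ large, $\nr g_0$ decreases by a factor $1-c$ from one cycle to the next. This proves the claim for exact solves.

The exact solution operators have norm $O(1)$ in Steps 1 and 3, and $O(1/\eps)=O(\kappa)$ in Steps 2 and 4. By Proposition \ref{prop:sweep}, the inexact solves thus change the residual map of a cycle by $O(\kappa^{-2})$. We conclude by \eqref{eq:pert}.
\end{proof}

\section{Convergent iterative algorithm}\label{sec:main}

It remains to remove the damping. Take $U=\Omega$ and a constant $\sigma=\eps$. Let $\mathcal B$ be an approximate solver for $a_\eps$, with residual map $\mathcal Ef=f-a_\eps(\mathcal Bf,\cdot)$. We solve \eqref{eq:pb} by
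\begin{equation}\label{eq:outer}
 u^{(0)}=0,\qquad u^{(n+1)}=u^{(n)}+\mathcal B\big(f-a(u^{(n)},\cdot)\big).
\end{equation}

\begin{lem}\label{lem:outer}
Let $0<\eps\lesssim\kappa^{-1}+(\kappa h)^{p'}$. If $\Lambda^2\nr{\mathcal E}$ is small enough, then
\begin{equation}\label{eq:rate}
 \alpha_h\nr{u_h-u^{(n)}}\le\nr{f-a(u^{(n)},\cdot)}_*\le C(1-c\Lambda^{-2})^n\nr f_* .
\end{equation}
\end{lem}

\begin{proof}
The first inequality is the definition of $\alpha_h$. If $\mathcal E=0$, the residual map of \eqref{eq:outer} is $\mathcal Tf=(z,\cdot)$, where $a_\eps(z,\cdot)=-i\eps f$. By \eqref{eq:coer}, $\nr z_0\lesssim\nr f_*$. If $f=(g,\cdot)$, then $a(z,\cdot)=i\eps(z-g,\cdot)$. This gives
\[
 \nr z_0^2+\nr{g-z}_0^2\le\nr g_0^2\qquad\text{and}\qquad\alpha_h\nr z_0\le\eps\nr{g-z}_0 .
\]
The second inequality implies $\nr g_0\lesssim\Lambda\nr{g-z}_0$, so the first yields $\nr z_0\le(1-c\Lambda^{-2})\nr g_0$. Thus $\nr{\mathcal T^n}\le C(1-c\Lambda^{-2})^n$. In general the residual map is $\mathcal T+(\Id-\mathcal T)\mathcal E$, and \eqref{eq:pert} applies.
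\end{proof}

\begin{cond}[\textbf{Lipschitz medium with absorbing layer}]\label{cond:lip}
The fields $\mu$ and $\rho$ are Lipschitz in $\Omega$. For some fixed $\ell\in(0,1]$, we have $\rho''\ge c_0$ within distance $4\ell$ of $\partial\Omega$.
\end{cond}

Under this condition we take $\theta=0$, and cut-off functions such that $\chi=1$ where $\dist(x,\partial\Omega)\ge4\ell$ in $\Omega$, and $\dist(x,\partial\Omega)\geq2\ell$ on $\supp\tchi\subset\Omega$. Then Condition \ref{cond:loc} holds.

\begin{thm}[\textbf{Scalability}]\label{thm:main}
Assume Condition \ref{cond:lip}, and let $\mathcal B$ consist of $\lceil C\log\Lambda\rceil$ cycles, with $C$ large enough. Then \eqref{eq:rate} holds for every partition. In particular, for $\mathrm{tol}\in(0,1)$, the residual is reduced by a factor $\mathrm{tol}$ after
\[
 O\big(\Lambda^2\log\Lambda\,\log(2/\mathrm{tol})\big)
\]
local solves per subdomain, on patches of radius $O(H+\kappa^{-1}\log^2\kappa)$. If $\alpha_h\gtrsim1/\kappa$ and $\kappa(\kappa h)^{p'}\lesssim1$, this number is $O(\log(2/\mathrm{tol}))$, independently of $J$, $\kappa$ and $h$.
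\end{thm}

\begin{proof}
By Proposition \ref{prop:cycle}, $\mathcal B$ satisfies the assumption of Lemma \ref{lem:outer}. A cycle consists of $N+2$ sweeps, and $N$ depends only on the data. The radius is given by \eqref{eq:r}.
\end{proof}

\begin{rmrk}
Apart from the local solves, the algorithm only evaluates residuals, interpolants, and convolutions of radius $L/\kappa$. No operation couples subdomains that are more than $O(r)$ apart. We have $r\lesssim H$ as soon as $H\ge\kappa^{-1}\log^2\kappa$, which allows $J$ to be as large as $(\kappa/\log^2\kappa)^d$. In this case \eqref{eq:order} lets us group the subdomains in slabs of thickness $H$, and treat simultaneously those of one slab that are more than $4r$ apart. If the subdomains have volume of order $H^d$, a sweep then takes $O(J^{1/d})$ parallel stages, and each subdomain performs a solve in only one of them.
\end{rmrk}

\section{The case of obstacles and interfaces}\label{sec:rough}

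We finally drop the absorbing layer and let the coefficients jump.

\begin{cond}[\textbf{Piecewise Lipschitz medium}]\label{cond:rough}
There is a closed set $\Gamma$ with $\partial\Omega\subset\Gamma\subset\overline\Omega$ such that $\mu$ and $\rho$ are uniformly Lipschitz on the balls contained in $\Omega\setminus\Gamma$. For each $w>0$, at most $C(w+H)J$ subdomains come within distance $w$ of $\Gamma$.
\end{cond}

The second requirement holds if $\Gamma$ is a finite union of Lipschitz surfaces and the subdomains have volume of order $H^d$. Neither the mesh nor the partition has to follow the material interfaces.

\begin{thm}[\textbf{Almost optimal number of local solves}]\label{thm:rough}
Assume Condition \ref{cond:rough}, and add a number $\beta\in(0,1)$ to the data. There is a solver $\mathcal B$, made of sweeps with radius \eqref{eq:r}, such that \eqref{eq:outer} reduces the residual by a factor $\mathrm{tol}$ with a total of
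\[
 O\big(\kappa^\beta J\,\Lambda^2\log\Lambda\,\log(2/\mathrm{tol})\big)
\]
local solves.
\end{thm}

\begin{proof}
We treat thinner and thinner neighbourhoods of $\Gamma$ with stronger and stronger damping. Set $M=\kappa^{\beta/2}$, $d_\Gamma=\dist(\cdot,\Gamma)$ and
\[
 \ell_n=M^{-n},\qquad\eps_n=C_\eps\big(1/(\kappa\ell_n)+(\kappa h)^{p'}\big).
\]
Let $U_0=\Omega$ and $\varpi_0=0$. For $n\ge1$, let $U_n$ consist of the cells that meet $\{d_\Gamma\le8\ell_n\}$, and let $\varpi_n=\min(1,\max(0,d_\Gamma/\ell_n-6))$. We call $\mathcal P_n$ the problem with form $a_{\eps_n+\varpi_n}$ on $\Vh(U_n)$. Let $n_*\geq0$ be the first index with $\ell_{n_*+1}<r$, so that $n_*\le2/\beta$. By downward induction on $n\le n_*$, we construct a linear solver for $\mathcal P_n$ whose residual map has norm at most $\kappa^{-5}$. By \eqref{eq:coer}, it is within $\kappa^{-3}$ of the exact inverse.

Let $\mathcal P_n^+$ be obtained from $\mathcal P_n$ by replacing $\eps_n$ with
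\[
 \eps^+=\eps_{n+1}\quad\text{if }n<n_*,\qquad
 \eps^+=\max\Big(\eps_n,\frac{C_1L}{c_1\kappa r}\Big)\quad\text{if }n=n_* .
\]
In both cases $\eps^+\le1$ and $\eps^+/\eps_n\lesssim ML$. We first solve $\mathcal P_n^+$ with a residual map of norm at most $\kappa^{-2}$. If $n=n_*$, one sweep is enough, by Proposition \ref{prop:sweep} and case (b) of Definition \ref{def:oneway}. If $n<n_*$, we take $\ell=\ell_{n+1}\ge r$ and cut-off functions such that
\begin{align*}
 &\theta=1\text{ on }\{d_\Gamma\le4\ell\},&&\supp\theta\subset\{d_\Gamma\le5\ell\},\\
 &\chi=1\text{ on }\Omega\cap\{4\ell\le d_\Gamma\le7\ell_n\},&&\supp\tchi\subset\Omega\cap\{2\ell\le d_\Gamma\le7\ell_n+2\ell\}.
\end{align*}
For $n=0$ the upper bounds in the second line are omitted. Then $\mathcal P_n^+$ satisfies Condition \ref{cond:loc}. The cells that meet $\supp\theta$ lie in $\{d_\Gamma\le6\ell\}$, where $\varpi_n=\varpi_{n+1}=0$. So $\mathcal P_{n+1}$ is an admissible layer problem, and $O(\log\kappa)$ cycles are enough by Proposition \ref{prop:cycle}.

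We then solve $\mathcal P_n$ by Richardson's algorithm preconditioned with $\mathcal P_n^+$. With an exact preconditioner, a residual $f$ is mapped to $(z,\cdot)$, where
\[
 a_{\eps^++\varpi_n}(z,\cdot)=-i(\eps^+-\eps_n)f .
\]
We have $\nr z_0\lesssim\nr f_*$. If $f=(g,\cdot)$, testing with $z$ gives $\nr z_0\le(1-\eps_n/\eps^+)\nr g_0$. Since $ML\kappa^{-2}=o(1)$, \eqref{eq:pert} shows that $O(ML\log\kappa)$ inexact iterations reach the accuracy $\kappa^{-5}$. This completes the induction.

One call to the solver of $\mathcal P_n$ thus makes $O(M\log^3\kappa)$ sweeps on $U_n$, and at most as many calls to the solver of $\mathcal P_{n+1}$. For $1\le n\le n_*$ we have $\ell_n\ge r\ge H$, so a sweep on $U_n$ consists of $O(M^{-n}J)$ local solves. This also holds for $n=0$. The number of local solves in one call to the solver of $\mathcal P_0$ is therefore at most
\[
 \sum_{n=0}^{n_*}(CM\log^3\kappa)^{n+1}M^{-n}J\lesssim M(\log\kappa)^{3+6/\beta}J\lesssim\kappa^\beta J .
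\]
Let $\mathcal B$ consist of $O(\log\Lambda)$ successive residual corrections by this solver, and apply Lemma \ref{lem:outer} with $\eps=\eps_0$.
\end{proof}

\begin{rmrk}
Consider the homogeneous cube of Section \ref{sec:barrier}. There $\Lambda\lesssim1$ by Remark \ref{rem:Lambda}, and Condition \ref{cond:rough} holds with $\Gamma=\partial\Omega$. Richardson's algorithm for the skeleton equation of \cite{CP} needs at least $cJ^{1+1/d}$ local solves in the worst case, whatever the diagonal impedance. The present method needs $O(\kappa^\beta J)$ of them, for any $\beta>0$.
\end{rmrk}

\end{document}
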